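\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\lk}{\mathsf{lk}}
\DeclareMathOperator{\cone}{\mathsf{cone}}
\newcommand{\ccone}{\overline{\cone}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
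\newcommand{\calY}{\mathcal{Y}}
\renewcommand{\epsilon}{\varepsilon}

\title[Finiteness of maximal green sequences of wild quivers]
{Limit cones and finiteness of maximal green sequences of wild quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"ustle, Dupont and P\'erotin proved that an acyclic quiver has finitely many maximal green sequences if it is Dynkin or Euclidean or has three vertices, and they left open the wild quivers with more vertices.
We give a criterion for finiteness which applies to any number of vertices.
The proof studies the cone of limit directions of an infinite family of such sequences.
After reduction to a perpendicular subcategory, this cone is totally isotropic and contains a Perron eigenvector of the Coxeter transformation, and this excludes all elementary imaginary roots.
As an application, an acyclic quiver has finitely many maximal green sequences if it has at most seven vertices or if its exchange matrix has rank at most two.
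\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textit{Maximal green sequences} are sequences of quiver mutations which Keller introduced in order to factor refined Donaldson--Thomas invariants; see the survey \cite{Keller}.
For an acyclic quiver $Q$, they correspond to the finite maximal chains of torsion classes of the path algebra $H$.
Every acyclic quiver has one, and it is a basic problem to decide whether there are only finitely many.

Br\"ustle--Dupont--P\'erotin \cite{BDP} proved finiteness when $Q$ is Dynkin or Euclidean, or has at most three vertices.
They left the problem open for wild quivers with at least four vertices \cite[Section 5]{BDP}.
The Euclidean case was extended to the whole mutation class by Br\"ustle--Hermes--Igusa--Todorov \cite{BHIT}, and to $m$-maximal green sequences by Igusa--Zhou \cite{IZ}.
Garver--Serhiyenko \cite{GS} gave sufficient conditions for string algebras.
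A sentence in \cite[Section 4.1]{Keller} attributes finiteness for acyclic quivers to Igusa--Zhou, but \cite{IZ} deals with tame quivers.
For three vertices, the proof in \cite{BDP} shows that no regular tilting module lies on a maximal green sequence.
Our argument does not need such a statement.

Our strategy comes from the work of Asai \cite{Asai} on special biserial algebras.
He studies the \textit{purely non-rigid region} of Asai--Iyama \cite{AI}, which is what remains of the real Grothendieck group after the neighborhoods of all rigid classes are removed.
He shows that this closed set obeys strong linear conditions, and he treats the neighborhoods by $\tau$-tilting reduction and induction on the number of simple modules.

We carry out the same program for dimension vectors.
A maximal green sequence defines a simplicial fan whose rays are exceptional objects.
The neighborhood of a ray is a fan of the same kind for a perpendicular subcategory, so it is bounded by induction.
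An infinite family of sequences then leaves a closed cone $R$ outside all these neighborhoods.
We prove that the Euler form vanishes on $R$, and that $R$ contains a Perron eigenvector of the Coxeter transformation.

To state the consequence, recall from Kerner--Lukas \cite{KL} that a nonzero regular module is \textit{elementary} if it is not an extension of two nonzero regular modules.
We call a dimension vector $\delta$ an \textit{elementary imaginary root} if $\langle\delta,\delta\rangle\le0$ and a general module of class $\delta$ is elementary.

\begin{Thm}[Corollary \ref{Cor_criterion}]\label{Thm_intro_criterion}
Let $Q$ be an acyclic quiver.
If every connected wild perpendicular subcategory of $\md H$ has an elementary imaginary root, then $Q$ has only finitely many maximal green sequences.
\end{Thm}

Here $\md H$ and its blocks count as perpendicular subcategories.
The hypothesis can be verified by hand for two classes of quivers.

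\begin{Thm}[Corollary \ref{Cor_small}]\label{Thm_intro_small}
An acyclic quiver has only finitely many maximal green sequences if it has at most seven vertices, or if its exchange matrix has rank at most two.
\end{Thm}

The second class contains wild quivers of every size, such as all subspace quivers and all complete bipartite quivers oriented from one part to the other.
We do not obtain a full classification.
The converse of Theorem \ref{Thm_intro_criterion} is not claimed, and we do not decide whether the number seven is optimal.

The paper is organized as follows.
Section \ref{Sec_basic} collects facts on hereditary algebras.
In Section \ref{Sec_chain}, we define chains of exceptional objects.
They include the maximal green sequences and, unlike these, are preserved by reduction to perpendicular subcategories.
Section \ref{Sec_limit} describes the limit cone and proves Theorem \ref{Thm_intro_criterion}.
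In Section \ref{Sec_app}, we construct elementary imaginary roots and deduce Theorem \ref{Thm_intro_small}.

\subsection{Notations}

We fix an algebraically closed field $K$ and a finite acyclic quiver $Q$ with $n$ vertices.
We identify $\md H$ with the category of finite-dimensional representations of $Q$, and write $\calD$ for its bounded derived category.
The simple, projective and injective modules at a vertex $i$ are $S_i$, $P_i$ and $I_i$.
Thus $S_i=P_i$ if $i$ is a sink.

An object and its class in $K_0(\calD)=\Z^n\subset V:=\R^n$ are denoted by the same letter.
The Euler form is $\langle-,-\rangle$, and the Coxeter transformation $\Phi$ is defined by $\langle x,y\rangle=-\langle y,\Phi x\rangle$.
We write $\|x\|$ for the $1$-norm, and call $\hat x:=x/\|x\|$ the \textit{direction} of $x\ne0$.
The convex cone generated by a set $X$ is $\cone X$, and its closure is $\ccone X$.

\section{Basic properties of hereditary algebras}\label{Sec_basic}

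\subsection{Perpendicular subcategories}

An object $N\in\calD$ is \textit{exceptional} if $\RHom(N,N)\cong K$.
It is then a shift of an indecomposable module without self-extensions, and such a module is determined by its class.

The modules $M$ with $\RHom(M,N)=0$ form a wide subcategory ${}^\perp N$.
It is equivalent to the category of representations of an acyclic quiver with $n-1$ vertices \cite{GL,Sch1}.
Its derived category is the subcategory of $\calD$ given by the same condition.
Its Grothendieck group is $\{x\in\Z^n\mid\langle x,N\rangle=0\}$, with the restricted Euler form.
By a \textit{perpendicular subcategory}, we mean a category obtained from $\md H$ by finitely many steps, possibly none, each passing to some ${}^\perp N$ or to a block.

\subsection{Regular modules}

In this subsection, $Q$ is connected and wild.

\begin{Prop}[\cite{dlPT,Ringel}]\label{Prop_Perron}
There are $\lambda>1$ and vectors $x^+,x^-$ with positive entries such that $\Phi x^\pm=\lambda^{\pm1}x^\pm$ and the following hold for each nonzero module $M$.
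\begin{itemize}
\item[(1)] If $M$ has no preprojective summand, then $\lambda^{-k}\Phi^kM$ tends to a positive multiple of $x^+$ as $k\to\infty$.
\item[(2)] If $M$ has no preinjective summand, then $\lambda^{-k}\Phi^{-k}M$ tends to a positive multiple of $x^-$ as $k\to\infty$.
\end{itemize}
\end{Prop}

In case (1), the number $\langle x^-,M\rangle=\langle x^-,\lambda^{-k}\Phi^kM\rangle$ has the sign of $\langle x^-,x^+\rangle$.
Taking $M$ injective gives $\langle x^-,x^+\rangle>0$, and hence $\langle x^+,x^-\rangle<0$.
With the dual argument, we obtain
\begin{equation}\label{Eq_signs}
\langle x^-,x^+\rangle>0,\qquad
\langle x^-,M\rangle>0\ \text{in case (1)},\qquad
\langle x^+,M\rangle<0\ \text{in case (2)}.
\end{equation}
The directions of the indecomposable preinjective (resp.\ preprojective) modules accumulate only at $\hat x^+$ (resp.\ $\hat x^-$).

The next result of Schofield holds for every acyclic quiver.

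\begin{Prop}[{\cite[Theorem 3.3]{Sch2}}]\label{Prop_Schofield}
Let $u',u''$ be dimension vectors.
The modules having a submodule of class $u'$ are dense in the representation space of $u'+u''$ if and only if $\Ext^1(M',M'')=0$ for some modules $M',M''$ of classes $u',u''$.
\end{Prop}

\begin{Def}
We call $Q$, or $\md H$, \textit{regularly split} if the class of each nonzero regular module can be written as $\sum_{a=1}^rm_aE_a$, where $m_a\in\Z_{>0}$ and the $E_a$ are regular exceptional modules with $\RHom(E_a,E_b)=0$ for $a<b$.
\end{Def}

Reflection functors identify the categories of regular modules and act linearly on classes.
So this property is unchanged by reflections of $Q$ at sinks and sources.

\begin{Lem}\label{Lem_split}
If $Q$ is regularly split, then it has no elementary imaginary root.
\end{Lem}

\begin{proof}
Let $\delta=\sum_{a=1}^r m_aE_a$ be as in the definition, with $\langle\delta,\delta\rangle\le0$.
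Then $r\ge2$.
Put $M':=E_1^{m_1}$ and $M'':=\bigoplus_{a>1}E_a^{m_a}$.
The pairs $(M,L)$ of a module of class $\delta$ and a submodule of the same class as $M'$ form a vector bundle over a product of Grassmannians.
This irreducible variety dominates the representation space of $\delta$ by Proposition \ref{Prop_Schofield}.

Regularity is an open condition, since in a given dimension it is tested by Hom-vanishing against finitely many preprojective and preinjective modules.
Hence the pairs with $L$ and $M/L$ regular form a nonempty open set, and its image is dense.
Thus a general module of class $\delta$ is not elementary.
\end{proof}

\subsection{An estimate for extensions}

We will use the following lemma twice.

\begin{Lem}\label{Lem_Ext}
Let $X_j,X'_j$ be nonzero modules with $\Hom(X_j,X'_j)=0$, whose directions tend to $x$ and $x'$.
Assume that a module $Z$ satisfies $\langle x',Z\rangle>0$, and that $\langle x,L\rangle<0$ for all nonzero submodules $L\subset Z$.
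Then $\langle x,x'\rangle<0$.
\end{Lem}

\begin{proof}
There is $c>0$ such that, for large $j$, we have $h_j:=\dim\Hom(X'_j,Z)\ge c\|X'_j\|$ and $\langle X_j,L\rangle\le-c\|X_j\|\|L\|$ for all $L\subset Z$.
Let $Y_j$ be the image of the universal map $X'_j\to Z^{h_j}$.
It is filtered by submodules of $Z$, so the second inequality also holds for $L=Y_j$.
Moreover, $h_j=\dim\Hom(Y_j,Z)\le\|Y_j\|\|Z\|$.
Since $\Ext^1(X_j,-)$ is right exact,
\[
-\langle X_j,X'_j\rangle=\dim\Ext^1(X_j,X'_j)\ge\dim\Ext^1(X_j,Y_j)\ge-\langle X_j,Y_j\rangle\ge\frac{c^2}{\|Z\|}\|X_j\|\|X'_j\|.
\]
We divide by $\|X_j\|\|X'_j\|$ and pass to the limit.
\end{proof}

\section{Chains of exceptional objects}\label{Sec_chain}

\subsection{Chains and decompositions}

Let $\calE$ be the set of isoclasses of exceptional objects which are modules or have the form $I_i[-1]$.
We call the latter objects \textit{shifted}.
An exceptional object $Y$ lies in $\calE$ if and only if
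\begin{equation}\label{Eq_domain}
\Hom(M,Y[i])=0\quad\text{for all modules $M$ and all $i\ne0,1$}.
\end{equation}
Indeed, write $Y=C[s]$ with $C$ a module.
The choice $M=C$ forces $s\in\{0,-1\}$.
For $s=-1$, the condition says that $\Ext^1(-,C)=0$.

\begin{Def}\label{Def_chain}
Let $\Gamma$ be a subset of $\calE$ with a total order, and call its elements \textit{labels}.
A \textit{simplex} is a set of labels $Y_1<\cdots<Y_r$ with $\langle Y_a,Y_b\rangle=0$ for $a<b$.
We call $\Gamma$ a \textit{chain} if the following hold.
\begin{itemize}
\item[(a)] If $B<B'$, then $\Hom(B,B'[i])=0$ for all $i\ne1$.
\item[(b)] Each $v\in\Z^n$ lies in the cone generated by some simplex.
\end{itemize}
The \textit{link} $\lk(N)$ of a label $N$ is the set of labels $Y\ne N$ such that $\{Y,N\}$ is a simplex.
\end{Def}

By (a), labels $B<B'$ satisfy $\langle B,B'\rangle\le0$, with equality if and only if $\RHom(B,B')=0$.
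A \textit{decomposition} of $v\in V$ is an expression $v=\sum_{a=1}^rm_aY_a$ over a simplex $Y_1<\cdots<Y_r$ with all $m_a>0$.
We call $Y_1$ and $Y_r$ its \textit{first} and \textit{last terms}.
The Gram matrix of a simplex is unitriangular.
So its members are linearly independent, and the $m_a$ are integers if $v\in\Z^n$.

\begin{Lem}\label{Lem_chain}
Let $\Gamma$ be a chain.
\begin{itemize}
\item[(1)] In a decomposition of $v\ne0$, we have $\langle Y_1,v\rangle>0$ and $\langle v,Y_r\rangle>0$.
\item[(2)] If $v$ lies in the cone generated by an interval of $\Gamma$, then all terms of any decomposition of $v$ lie in this interval. In particular, a label has only the trivial decomposition.
\item[(3)] Let $B<B'$ and $m:=-\langle B,B'\rangle$. Then $B'+mB$ lies in the cone generated by a simplex of labels $Y\in\lk(B)$ with $B<Y\le B'$. Dually, $B+mB'$ lies in the cone generated by a simplex of labels $Y\in\lk(B')$ with $B\le Y<B'$.
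\item[(4)] If $B$ is shifted, then every module label $B'>B$ lies in $\lk(B)$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) The two numbers are $m_1$ and $m_r$.

(2) A label $Y$ preceding the interval has $\langle Y,v\rangle\le0$, and a label following it has $\langle v,Y\rangle\le0$.
Now apply (1).

(3) Put $v:=B'+mB$, so that $\langle B,v\rangle=0$.
By (1) and (2), the terms $Y$ of a decomposition of $v$ satisfy $B<Y\le B'$.
They have $\langle B,Y\rangle\le0$, so all these numbers vanish.

(4) If $B=I[-1]$, then $\Hom(B,B'[1])=\Ext^2(I,B')=0$.
\end{proof}

\subsection{Maximal green sequences}

The quivers $Q$ and $Q^{\mathrm{op}}$ have the same number of maximal green sequences \cite[Section 2]{BDP}, so the choice of convention does not matter here.

\begin{Prop}\label{Prop_green}
The set of maximal green sequences of $Q$ embeds in the set of finite chains.
\end{Prop}

\begin{proof}
A maximal green sequence gives torsion classes $0=\calT_0\subset\cdots\subset\calT_m=\md H$ with $\calT_{t-1}^\perp\cap\calT_t=\add B_t$.
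Here $B_t$ is the exceptional module whose class is the $c$-vector mutated at step $t$; see Nagao's theorem in \cite[Section 5]{Keller}.
The modules $B_t$ therefore determine the sequence.
We order them by $t$, and append all $I_i[-1]$ in an order such that $\Hom(I_i,I_j)=0$ whenever $I_i[-1]<I_j[-1]$.
Condition (a) is clear.

Let $u$ be a dimension vector.
Every module is filtered by its torsion submodules for $\calT_1,\ldots,\calT_m$, with factors $B_t^{m_t}$.
In class $u$, only finitely many tuples $(m_t)$ occur, so one of them occurs on a dense set.
For this tuple and each $s$, Proposition \ref{Prop_Schofield} gives
\[
\Bigl\langle\sum_{t\le s}m_tB_t,\ \sum_{t>s}m_tB_t\Bigr\rangle\ge0.
\]
By (a), the labels $B_t$ with $m_t>0$ form a simplex.

Finally, let $v\in\Z^n$.
Going through the vertices from sinks to sources, we can write $v=u-\sum_in_iI_i$ with $u\ge0$, $n_i\ge0$ and $n_iu_i=0$.
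If $n_i>0$, then each term $B$ of the decomposition of $u$ has $\langle B,I_i\rangle=0$.
So these $B$ and these $I_i[-1]$ together form a simplex, which proves (b).
\end{proof}

\subsection{Reduction}

The following step plays the role of $\tau$-tilting reduction in \cite{Asai}.
It is the reason for allowing shifted labels.

\begin{Prop}\label{Prop_reduction}
Let $N\in\calE$, and assume that ${}^\perp N$ has finitely many finite chains.
Then there is a finite set $\calL(N)\subset\calE$ which contains $\lk(N)$ for every finite chain having $N$ as a label.
\end{Prop}

\begin{proof}
Let $\Gamma$ be such a chain.
For $Y\in\lk(N)$, define $\overline Y$ by the mutation triangle
\[
\overline Y\to Y\to\RHom(Y,N)^*\otimes_KN\to\overline Y[1].
\]
Then $\RHom(\overline Y,N)=0$, and $\overline Y=Y$ if $Y<N$.
We have $\RHom(X,\overline Y)\cong\RHom(X,Y)$ whenever $\RHom(X,N)=0$.
If $Y'>N$ lies in $\lk(N)$, then $\RHom(N,Y')=0$, so $\RHom(\overline Y,Y')\cong\RHom(Y,Y')$.
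It follows that
\[
\RHom(\overline Y,\overline{Y'})\cong\RHom(Y,Y')\quad\text{for $Y\le Y'$ in $\lk(N)$}.
\]
So the objects $\overline Y$ are exceptional and pairwise distinct, and they satisfy (a).
They also satisfy \eqref{Eq_domain} for $M\in{}^\perp N$.

Let $v\in K_0({}^\perp N)$.
As $\Gamma$ is finite, the cone of a single simplex contains $v+mN$ for infinitely many $m>0$.
This cone contains $N$, so $N$ belongs to the simplex by Lemma \ref{Lem_chain} (2).
The projection $x\mapsto x-\langle x,N\rangle N$ fixes $v$, kills $N$, and sends $Y$ to $\overline Y$.
This proves (b).

Thus the objects $\overline Y$ form a finite chain for ${}^\perp N$, and only finitely many of them can occur as $\Gamma$ varies.
The class of $Y$ equals $\overline Y$ if $Y<N$, and $\overline Y-\langle N,\overline Y\rangle N$ if $Y>N$.
Hence only finitely many $Y$ occur.
\end{proof}

\section{Description of the limit cone}\label{Sec_limit}

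\subsection{Results on the limit cone}

The aim of this section is the following theorem.

\begin{Thm}\label{Thm_minimal}
Let $Q$ be connected.
Assume that $\md H$ has infinitely many finite chains, and that ${}^\perp N$ has finitely many for each exceptional $N$.
Then $Q$ is wild and regularly split.
\end{Thm}

\begin{Cor}\label{Cor_criterion}
If $Q$ has infinitely many maximal green sequences, then some connected wild perpendicular subcategory of $\md H$ is regularly split.
This subcategory has no elementary imaginary root.
\end{Cor}

\begin{proof}
By Proposition \ref{Prop_green}, we can choose a perpendicular subcategory with infinitely many finite chains and with the least possible number of simple objects.
A chain for a product of two categories is a shuffle of chains for the factors, so this subcategory is connected.
Theorem \ref{Thm_minimal} and Lemma \ref{Lem_split} apply to it.
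\end{proof}

For the rest of this section, we keep the hypotheses of Theorem \ref{Thm_minimal}.

\begin{Lem}\label{Lem_limit}
There is an infinite chain $\Gamma$ in which all links are finite.
\end{Lem}

\begin{proof}
Take pairwise distinct finite chains $\Gamma^{(j)}$.
The set $\calE$ is countable.
Passing to a subsequence, we may assume that the membership of each object and the order of each pair are eventually constant.
Let $\Gamma$ be the resulting ordered set.
It satisfies (a), and its links lie in the finite sets $\calL(N)$.

Let $v\in\Z^n$, and consider a decomposition of $v$ in $\Gamma^{(j)}$.
If it has a shifted term $N$, then its other terms lie in $\calL(N)$.
Otherwise its terms are modules of dimension at most $\|v\|$.
So a single decomposition occurs for infinitely many $j$, and (b) follows.

If $\Gamma$ were finite, it would be an ordered subset of $\Gamma^{(j)}$ for large $j$.
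Each label of $\Gamma^{(j)}$ has a decomposition in $\Gamma$, and so lies in $\Gamma$ by Lemma \ref{Lem_chain} (2).
Thus $\Gamma^{(j)}=\Gamma$ for all large $j$, a contradiction.
\end{proof}

We fix such a chain $\Gamma$ and examine its order.
By (b), finitely many labels generate $V$ as a cone.
A label $Y$ preceding all of them would satisfy $\langle Y,V\rangle\le0$.
So $\Gamma$ has a first element, and dually a last one.

Let $B<B'$ be labels.
Unless $B'=-B$ in $V$, Lemma \ref{Lem_chain} (3) gives a label $Y$ in the finite set $\lk(B)$ with $B<Y\le B'$.
Hence each label except the last has an immediate successor.
Dually, each label except the first has an immediate predecessor.

Therefore $\Gamma$ begins with an infinite sequence $B_1<B_2<\cdots$ of consecutive labels.
We call these labels \textit{lower}, and all the others \textit{upper}.
There are upper labels, and there is no first one.
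By Lemma \ref{Lem_chain} (4), only finitely many labels follow a shifted label.
In particular, the lower labels are modules.

Choose upper labels $N_1>N_2>\cdots$ such that every upper label is greater than some $N_k$, and such that all labels $Y\le N_1$ are modules.
The intervals
\[
\Gamma_k:=\{Y\in\Gamma\mid B_k<Y<N_k\}
\]
decrease and have empty intersection.

\begin{Def}
Let $\Lambda$ be the set of accumulation points of sequences $\hat Y_k$ with $Y_k\in\Gamma_k$.
The \textit{limit cone} is
\[
R:=\cone\Lambda=\bigcap_k\ccone\,\Gamma_k.
\]
\end{Def}

The set $\Lambda$ is nonempty and compact, and it lies in the standard simplex.
The equality of the two cones follows from Carath\'eodory's theorem.
Since $\langle Y_k,Y_k\rangle=1$ and $\|Y_k\|\to\infty$, we have $\langle e,e\rangle=0$ for all $e\in\Lambda$.
We will prove the following description.

\begin{Prop}\label{Prop_cone}
The Euler form vanishes on $R\times R$.
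Moreover, $Q$ is wild, and $R$ contains exactly one of $x^+$ and $x^-$.
\end{Prop}

\subsection{Key arguments}

We first show that $R$ stays away from the neighborhood of every label.

\begin{Lem}\label{Lem_strict}
Let $0\ne d\in R$.
\begin{itemize}
\item[(1)] The vector $d$ has no decomposition.
\item[(2)] We have $\langle B,d\rangle<0$ for each lower label $B$, and $\langle d,B\rangle<0$ for each upper label $B$.
\item[(3)] We have $\langle M,d\rangle<0$ for each nonzero quotient $M$ of a lower label. We have $\langle d,L\rangle<0$ for each nonzero submodule $L$ of an upper label which is a module.
\item[(4)] For each upper label $N$, there is $c>0$ such that $\langle d,Y\rangle\le-c\|Y\|$ for all labels $Y\ge N$.
\end{itemize}
\end{Lem}

\begin{proof}
The weak forms of the inequalities in (2) follow from (a).

(1) By Lemma \ref{Lem_chain} (1), the first term of a decomposition of $d$ would be upper and the last term would be lower.
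This is impossible.

(2) We may assume that $d\in\Lambda$, so $d=\lim\hat Y_j$ for labels $Y_j$ which eventually lie in each $\Gamma_k$.
Suppose that $\langle B,d\rangle=0$ for a lower label $B$.
Then the vectors $(Y_j-\langle B,Y_j\rangle B)/\|Y_j\|$ also tend to $d$.
By Lemma \ref{Lem_chain} (3), they lie in the cones of the finitely many simplices contained in $\lk(B)$.
Hence $d$ has a decomposition, contrary to (1).
The other case is dual.

(3) The last term $Y$ of a decomposition of $M$ satisfies $\langle M,Y\rangle>0$.
So $Y$ is not shifted, and $\Hom(M,Y)\ne0$.
By (a), $Y$ is lower.
Hence all terms are lower, and (2) applies.
Next, suppose that the first term $Y$ of a decomposition of $L$ is lower.
Then $Y$ is a module with $\Hom(Y,L)\ne0$, contrary to (a).
So all terms are upper, and (2) applies again.

(4) Suppose that there is no such $c$.
By (2), there are pairwise distinct labels $Y_j>N$ with $\hat Y_j\to d'$ and $\langle d,d'\rangle=0$.
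We may assume that all labels $Y\le Y_j$ are modules.
By Lemma \ref{Lem_chain} (3), we may also assume that all $Y_j-\langle N,Y_j\rangle N$ lie in the cone of a single simplex in $\lk(N)$, consisting of modules greater than $N$.

Then the nonzero vector $d'-\langle N,d'\rangle N$ has a decomposition in this simplex.
Let $Z$ be its last term.
Since $\langle N,Z\rangle=0$, we get $\langle d',Z\rangle>0$.
The direction $\hat d$ is a limit of directions of direct sums $X_j$ of labels preceding $N$, and $\Hom(X_j,Y_j)=0$.
By (3) and Lemma \ref{Lem_Ext}, we obtain $\langle d,d'\rangle<0$, a contradiction.
\end{proof}

Consider the open convex cones
\[
U_-:=\{y\in V\mid\langle y,e\rangle<0\text{ for all }e\in\Lambda\},\qquad
U_+:=\{y\in V\mid\langle e,y\rangle<0\text{ for all }e\in\Lambda\}.
\]
By Lemma \ref{Lem_strict} (2), the lower labels lie in $U_-$.

\begin{Lem}\label{Lem_tangent}
The following assertions hold.
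\begin{itemize}
\item[(1)] If $0\ne d\in R$ and $y\in U_-$, then $d+\epsilon y\in\ccone\{B_j\mid j\ge1\}$ for all small $\epsilon>0$.
\item[(2)] We have $R=\bigcap_k\ccone\{B_j\mid j>k\}$. In particular, $\langle R,R\rangle\le0$, and each extreme ray of $R$ is spanned by an accumulation point of the directions $\hat B_j$.
\item[(3)] There is $0\ne\alpha\in R$ with $\Phi\alpha\in R$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) There are $k$ and $c>0$ such that $\langle y,Y\rangle\le-c\|Y\|$ for all $Y\in\Gamma_k$.
Use $\langle d,Y\rangle\le0$ for the upper labels $Y<N_k$, and Lemma \ref{Lem_strict} (4) for the labels $Y\ge N_k$.
For small $\epsilon>0$, it follows that all $v$ sufficiently close to $d+\epsilon y$ satisfy
\begin{equation}\label{Eq_upper}
\langle v,Y\rangle<0\quad\text{for all upper labels }Y.
\end{equation}
If such a vector $v$ is rational, then it has a decomposition.
The last term is lower by Lemma \ref{Lem_chain} (1), so all terms are lower.

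(2) Fix $k$ and take $y=B_1$ in (1).
For small $\epsilon$, the vectors $v$ above also satisfy $\langle B_i,v\rangle<0$ for all $i\le k$.
So the first terms of their decompositions are greater than $B_k$.
Letting $\epsilon\to0$ gives one inclusion, and the other is clear.

(3) Suppose that $y\in U_-\cap U_+$, and take $0\ne d\in R$.
There are $k$ and $c>0$ such that $\langle B_j,y\rangle\le-c\|B_j\|$ for $j>k$.
Together with Lemma \ref{Lem_strict} (2), this shows that, for small $\epsilon>0$, all $v$ sufficiently close to $d+\epsilon y$ satisfy $\langle B_j,v\rangle<0$ for every $j$.
They also satisfy \eqref{Eq_upper}.
A rational such $v$ would have an upper first term and a lower last term, which is impossible.

Thus $U_-\cap U_+=\emptyset$.
By the separation theorem, $0$ lies in the convex hull of the compact set of linear forms $\langle e,-\rangle$ and $\langle-,e\rangle$ with $e\in\Lambda$.
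Hence $\langle\alpha,-\rangle+\langle-,\beta\rangle=0$ for some $\alpha,\beta\in R$ which are not both zero.
This means that $\beta=\Phi\alpha$.
\end{proof}

We now prove the first assertion of Proposition \ref{Prop_cone}.

\begin{Lem}\label{Lem_isotropic}
We have $\langle R,R\rangle=0$.
\end{Lem}

\begin{proof}
Suppose not.
Let $F$ be a face of $R$ of least dimension on which the Euler form is nonzero, and put $q(x):=\langle x,x\rangle$.
The words interior and boundary refer to the span of $F$.

Since $\langle F,F\rangle\le0$, the following holds for $x$ in the interior and $y\in F$.
If $\langle x,y\rangle=0$ then $\langle F,y\rangle=0$, and if $\langle y,x\rangle=0$ then $\langle y,F\rangle=0$.
Hence $q<0$ on the interior.
By minimality, $q=0$ on the boundary.

(i) We show that $\dim F=2$.
Let $x$ be an interior point.
Approximate $\hat x$ by directions of integer vectors in $\cone\Gamma_k$, and decompose these vectors.
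By Lemma \ref{Lem_chain} (2), we obtain in the limit
\[
x=x_1+\cdots+x_r,\qquad x_a\in\R_{>0}\Lambda,\qquad\langle x_a,x_b\rangle=0\quad(a\le b).
\]
Then $x_1\in F$ and $\langle x_1,x\rangle=0$, so $\langle x_1,F\rangle=0$.
Since $x_1$ is a nonzero boundary point, $\dim F\ge2$.

Consider the faces
\[
F':=\{y\in F\mid\langle y,x_1\rangle=0\},\qquad F'':=\{y\in F\mid\langle F,y\rangle=0\}.
\]
Clearly $F''\ne F$.
We also have $F'\ne F$.
Otherwise $q$ would be constant on the half-line $x-\R_{\ge0}x_1$, which meets the boundary.

Let $y\notin F'$ be a boundary point.
Then $q(y+x_1)=\langle y,x_1\rangle<0$, so $y+x_1$ is interior.
As $\langle y+x_1,y\rangle=0$, we get $y\in F''$.
So the boundary is covered by two proper faces, and $F$ is an intersection of two half-spaces.
Since $F$ contains no line, $\dim F=2$.

(ii) Let $e,e'\in\Lambda$ span the two rays of $F$, named so that $\langle e,e'\rangle<0$.
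Choose disjoint open neighborhoods $O\ni e$ and $O'\ni e'$ in the standard simplex with $\langle O,O'\rangle<0$.
By Lemma \ref{Lem_tangent} (2), there are arbitrarily large $i<j$ with $\hat B_i\in O$ and $\hat B_j\in O'$ as close to $e$ and $e'$ as we wish.
Set
\[
\calY:=\{B_l\mid i\le l\le j,\ \hat B_l\notin O\cup O'\}.
\]

We claim that, if $i\le l\le j$ and $\hat B_l\in O$, then $B_l+sB_j\in\cone\calY$ for some $s\ge0$.
We use descending induction on $l$.
We have $l<j$ and $m:=-\langle B_l,B_j\rangle>0$.
By Lemma \ref{Lem_chain} (3), $B_j+mB_l$ is a nonnegative combination of labels $B_t$ with $l<t\le j$ and $\langle B_l,B_t\rangle=0$.
The last equation gives $\hat B_t\notin O'$.
So either $B_t\in\calY$, or the induction hypothesis applies to $B_t$.
Adding up proves the claim.

For $l=i$, the claim says that $\cone\calY$ contains a nonzero vector of $\cone\{B_i,B_j\}$.
Let $i\to\infty$ and apply Carath\'eodory's theorem.
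We find that a nonzero vector of $F$ is a positive combination of elements of $\Lambda\setminus(O\cup O')$.
These elements lie in the face $F$ and satisfy $q=0$, so each of them is $e$ or $e'$.
This is a contradiction.
\end{proof}

\begin{Lem}\label{Lem_invariant}
We have $\Phi R\subset R$.
\end{Lem}

\begin{proof}
Let $0\ne d\in R$.
We first show that $\langle d,B\rangle\ge0$ for every lower label $B$.
Suppose that $\langle d,B\rangle<0$.
Among the submodules $L\subset B$ maximizing $\langle d,L\rangle$, take a maximal one, and put $Z:=B/L$.
Then $Z\ne0$, and $\langle d,-\rangle$ is negative on all nonzero submodules of $Z$.

For $\alpha$ as in Lemma \ref{Lem_tangent} (3), Lemma \ref{Lem_strict} (3) gives $\langle\alpha,Z\rangle=-\langle Z,\Phi\alpha\rangle>0$.
By Lemma \ref{Lem_tangent} (2), we can approximate $\hat d$ and $\hat\alpha$ by directions of direct sums $X_j$ and $X'_j$ of lower labels, where all summands of $X_j$ precede those of $X'_j$.
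Then Lemma \ref{Lem_Ext} gives $\langle d,\alpha\rangle<0$, contrary to Lemma \ref{Lem_isotropic}.

Now let $y\in U_-$.
Lemma \ref{Lem_tangent} (1) yields $\langle d,d+\epsilon y\rangle\ge0$ for small $\epsilon>0$.
Since $\langle d,d\rangle=0$, we get $\langle y,\Phi d\rangle\le0$.
The nonempty set $U_-$ is dense in the polar cone $\{y\mid\langle y,R\rangle\le0\}$.
Hence $\Phi d\in R$ by the bipolar theorem.
\end{proof}

\subsection{Proof of Proposition \ref{Prop_cone} and Theorem \ref{Thm_minimal}}

\begin{proof}[Proof of Proposition \ref{Prop_cone}]
The quiver $Q$ is not Dynkin, since $\Gamma$ is infinite.
If it were Euclidean, then the elements of $\Lambda$ would be multiples of the null root, which has a decomposition.
This contradicts Lemma \ref{Lem_strict} (1), so $Q$ is wild.
By \eqref{Eq_signs} and Lemma \ref{Lem_isotropic}, the cone $R$ does not contain both $x^+$ and $x^-$.

By Lemma \ref{Lem_invariant} and Brouwer's fixed point theorem, there are $0\ne d\in R$ and $\rho>0$ with $\Phi d=\rho d$.
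Put
\[
\theta:=\langle d,-\rangle=-\rho\langle-,d\rangle.
\]
By Lemma \ref{Lem_strict} (2), $\theta$ is positive on the lower labels and negative on the upper labels.
We have $\theta\circ\Phi=\rho^{-1}\theta$, $\theta(I_i)\ge0$ and $\theta(P_i)\le0$.
Therefore
\begin{equation}\label{Eq_position}
\text{no upper label is a preinjective module, and no lower label is preprojective.}
\end{equation}
Since $\lambda\ne\lambda^{-1}$, the relation $\theta\circ\Phi=\rho^{-1}\theta$ also shows that $\theta(x^+)=0$ or $\theta(x^-)=0$.

Assume that $\theta(x^+)=0$.
Let $M$ be an indecomposable preinjective module.
The last term $Y$ of a decomposition of $M$ has $\langle M,Y\rangle>0$, so it is a preinjective module.
By \eqref{Eq_position}, all terms are lower.
Thus $x^+$ is a limit of nonnegative combinations of lower labels.
Since $\theta(x^+)=0$, the coefficient of each fixed lower label tends to zero.
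Hence $x^+\in R$.

Assume that $\theta(x^-)=0$.
Let $M$ be an indecomposable preprojective module.
If the first term of a decomposition of $M$ were lower, it would have a nonzero map to $M$ and so be preprojective.
By \eqref{Eq_position}, all terms are upper.
Thus $x^-$ is a limit of nonnegative combinations of upper labels.
By Lemma \ref{Lem_strict} (4), the total contribution of the labels $Y\ge N_k$ tends to zero for each $k$.
Hence $x^-\in R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_minimal}]
Let $M$ be a nonzero regular module.
It suffices to find $l\in\Z$ such that $\tau^lM$ has a decomposition whose terms are all regular modules.
Indeed, we can then apply $\tau^{-l}$ to the terms.

First let $x^+\in R$, so that $x^-\notin R$.
Then some $\Gamma_k$ contains no preprojective module.
By Lemma \ref{Lem_strict} (2), $\langle x^+,-\rangle=-\lambda\langle-,x^+\rangle$ is positive on the lower labels.
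These are therefore preinjective by \eqref{Eq_signs}.

Decompose $\tau^lM$ for a large $l$.
The first term is upper, since $\langle B,\tau^lM\rangle\le0$ for every preinjective $B$.
The direction of $\tau^lM$ is close to $\hat x^+$.
So Lemma \ref{Lem_strict} (4) gives $\langle\tau^lM,Y\rangle<0$ for all labels $Y\ge N_k$, and the last term precedes $N_k$.
Thus all terms are upper labels in $\Gamma_k$.
They are regular by \eqref{Eq_position} and the choice of $k$.

Next let $x^-\in R$, so that $x^+\notin R$.
Then some $\Gamma_k$ contains no preinjective module.
By Lemma \ref{Lem_strict} (2) and \eqref{Eq_signs}, each upper label is preprojective or shifted.

Decompose $\tau^{-l}M$ for a large $l$.
We have $\langle\tau^{-l}M,Y\rangle\le0$ for every upper label $Y$, so the last term is lower.
The direction of $\tau^{-l}M$ is close to $\hat x^-$, so $\langle B_i,\tau^{-l}M\rangle<0$ for all $i\le k$.
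Thus all terms are lower labels in $\Gamma_k$, and again they are regular.
\end{proof}

\section{Applications}\label{Sec_app}

\subsection{Reflections}

We call two acyclic orientations of a graph \textit{equivalent} if they are related by reflections at sinks and sources.
If a set $D$ of vertices is closed under successors, then reversing all arrows which enter $D$ gives an equivalent orientation, and dually.
By Pretzel \cite{Pretzel}, two acyclic orientations are equivalent if and only if every cycle of the graph has the same number of forward arrows in both.

For vertices $i,j,\ldots$ spanning a tree, let $M(i,j,\ldots)$ be the indecomposable module which is one-dimensional at these vertices and zero elsewhere.
An indecomposable module is preprojective if reflections at sinks take it to a projective module.
We use the following lemma together with its dual.

\begin{Lem}\label{Lem_preproj}
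The following modules are preprojective.
\begin{itemize}
\item[(1)] The module $S_v$, if the successors of $v$ form a path $v\to v_1\to\cdots\to v_m$ and the vertices $v_1,\ldots,v_m$ have no neighbors other than those on this path.
\item[(2)] The module $M(v_1,\ldots,v_m)$, if these vertices span a subquiver of type $\mathbb A$ which is closed under successors and they all have degree two in $Q$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) The case $m=0$ is clear.
Otherwise, the reflections at $v_m,\ldots,v_1,v$ take $S_v$ to $S_{v_1}$, and we use induction.

(2) A reflection at a sink in the interior of the subquiver does not change the dimension vector.
After finitely many such reflections, the subquiver has a unique source, and the module is projective.
\end{proof}

\subsection{Elementary imaginary roots}

\begin{Prop}\label{Prop_small}
Let $Q$ be connected and wild.
Assume that $n\le7$, or that the exchange matrix of $Q$ has rank at most two.
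Then some orientation equivalent to $Q$ has an elementary imaginary root.
\end{Prop}

\begin{proof}
In each case, we take a general module $M$ of an imaginary Schur root supported on a full subquiver.
It is regular.
We check that, for each submodule $0\ne L\ne M$, either $L$ has a preprojective summand or $M/L$ has a preinjective summand.
On a cycle, the root is the null root, and the submodules correspond to the subsets of the cycle which are closed under successors in the cycle.

In the rank two case, the vertices may be viewed as nonzero vectors in a symplectic plane whose pairings count the arrows.
Two vertices are then non-adjacent if and only if their vectors are proportional.

\smallskip
(i) \textit{Multiple arrows.}
Suppose that there are at least two arrows $a\to b$.
Reverse the arrows entering the set of strict successors of $b$, so that $b$ becomes a sink.
A general module of class $S_a+S_b$ has only the proper nonzero submodule $S_b=P_b$.
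From now on, $Q$ has no multiple arrows.

\smallskip
(ii) \textit{Bypassed arrows.}
Call an arrow $a\to c$ \textit{bypassed} if there is also a longer path from $a$ to $c$, and let $I$ be the set of vertices on paths from $a$ to $c$.
Suppose that some equivalent orientation has a bypassed arrow, and choose the orientation and the arrow so that $\#I$ is least.
Then no other arrow within $I$ is bypassed.

Put $J:=I\setminus\{a,c\}$.
Call $x\in J$ a \textit{fork} if at least two arrows within $I$ start at $x$, and a \textit{cofork} if at least two end at $x$.
The other endpoints of these arrows lie in $J$, and no path joins two of them.

Choose a path $a=v_0\to v_1\to\cdots\to v_q=c$ with $q\ge2$.
Together with $a\to c$, it spans a chordless cycle, and we take $M$ on this cycle.
Its proper nonzero submodules are $L_i:=M(v_i,\ldots,v_q)$ for $1\le i\le q$.
Reverse the arrows entering the set of successors of $I$ outside $I$.
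Then no arrow leaves $I$, so $L_i$ is projective unless one of $v_i,\ldots,v_{q-1}$ is a fork.
We are therefore done if there is no fork, and dually if there is no cofork.

In the rank two case, there is no fork.
Indeed, a path $a\to x\to y$ with $y\in J$ makes $a$ and $y$ non-adjacent, so their vectors are opposite.
This gives an arrow $c\to y$, contrary to acyclicity.

So let $n\le7$, and assume that there are both a fork and a cofork.
Then $\#J\ge4$.
Suppose that $I$ contains all vertices, and reflect at the sink $c$.
For each neighbor $b\ne a$ of $c$, the arrow $c\to b$ is now bypassed.
By minimality, all vertices lie on paths from $c$ to $b$.
So $b$ is unique, and $c$ has degree two.
Repeating this argument shows that all vertices have degree two, which is impossible for a wild quiver.

Hence $\#J=4$, and there is exactly one vertex $z\notin I$.
It is not adjacent to both $a$ and $c$.
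Otherwise, up to duality, we have $z\to a$ and $z\to c$.
After the reflection at $c$, the arrow $c\to a$ is bypassed and the corresponding set is $\{c,z,a\}$, contrary to minimality.
Up to duality, we may therefore assume that $z$ is not adjacent to $a$.
Then $a$ is a source, and $M/L_1=S_a$ is injective.

If a fork $x$ had a predecessor in $J$, then $J$ would be the subquiver with arrows $x'\to x$, $x\to y$ and $x\to y'$, and there would be no cofork.
So none of $v_2,\ldots,v_{q-1}$ is a fork, and $L_i$ is projective for all $i\ge2$.

From now on, no equivalent orientation has a bypassed arrow.
Thus every cycle has at least two arrows in each direction, and there are no triangles.

\smallskip
(iii) \textit{Cycles of length four.}
If such a cycle consists of two paths of length two ending at $s$, reverse the arrows entering the set formed by $s$ and its successors.
So we may assume that its arrows go from $u,u'$ to $w,w'$.

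The strict successors of $w$ and $w'$ avoid the cycle, since no arrow is bypassed.
Reversing the arrows which enter this set makes $w$ and $w'$ sinks of $Q$.
The dual operation then makes $u$ and $u'$ sources of $Q$.
It keeps $w$ and $w'$ sinks, because an arrow from a strict predecessor of $u$ or $u'$ to $w$ or $w'$ would be bypassed.

Now either $L$ is supported on $\{w,w'\}$ and is projective, or $M/L$ is one of the injective modules $S_u$ and $S_{u'}$.

\smallskip
(iv) \textit{Longer cycles.}
In the rank two case, a graph without triangles is complete bipartite, so it is a star unless (iii) applies.
Let $n\le7$, and let $C$ be a shortest cycle.
Since $Q$ is wild, $C$ has length five or six.

If the length is six, then only one vertex of $C$ has a neighbor outside $C$.
One of $L$ and $M/L$ vanishes at this vertex, and Lemma \ref{Lem_preproj} (2) or its dual applies.

Let the length be five.
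We claim that an equivalent orientation makes $C$ of the form
\[
u\to w\leftarrow u'\to t\to w'\leftarrow u,
\]
where $u,u'$ are sources of $Q$, the vertices $w,w'$ are sinks of $Q$, and $t$ has degree two.
Each vertex outside $C$ has at most one neighbor on $C$.
If $C$ is the only cycle, then it has a vertex of degree two, and the claim follows from Pretzel's criterion.

Otherwise, the graph consists of three paths of lengths $2,3,3$ between two vertices $v,v'$.
Make $v$ and $v'$ sources.
The four orientations of the middle arrows of the two long paths give all possible numbers of forward arrows on the two cycles of length five, namely two or three on each.
Hence one of them is equivalent to $Q$, and it has the required form.

If $L$ vanishes at $u$ and $u'$, then it is a direct sum of some of $P_w$, $P_{w'}$ and $P_t$.
Otherwise, $M/L$ is one of $I_u$, $I_{u'}$ and $I_t$.

\smallskip
(v) \textit{Trees with a vertex $c$ of degree at least four.}
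All orientations of a tree are equivalent.
The components of $Q\setminus\{c\}$ have at most three vertices, so they are of type $\mathbb A$.
Orient each of them linearly, and make $c$ a sink.
Take $M$ on $c$ and four of its neighbors, given by four distinct lines in a plane.

If $L_c$ is the whole plane, then $M/L$ is a direct sum of modules $S_i$ for neighbors $i$ of $c$.
These are preinjective by the dual of Lemma \ref{Lem_preproj} (1).
Otherwise, $L$ is $P_c$ or $M(c,i)$.
The reflection at $c$ takes $M(c,i)$ to $S_i$, which is then preprojective by Lemma \ref{Lem_preproj} (1).

\smallskip
(vi) \textit{The remaining tree.}
The only other wild tree with at most seven vertices is obtained from $\widetilde{\mathbb D}_5$ by extending one leaf.
We orient it as
\[
a\to c,\quad b\to c,\quad c'\to c,\quad c'\to a',\quad c'\to b',\quad z\to a',
\]
and take $M$ of the class of the null root of $\widetilde{\mathbb D}_5$.
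Identify $M_{c'}$ with the plane $M_c$.
The images of $M_a,M_b$ and the kernels of the maps to $M_{a'},M_{b'}$ are four distinct lines in this plane.

Suppose that $L$ and $M/L$ are regular.
Since $L$ has no simple projective summand, $L_{a'}$ and $L_{b'}$ are the images of $L_{c'}$.
Since $M/L$ has no simple injective summand, $L_a$ and $L_b$ are the preimages of $L_c$.
If $L_{c'}=0$, then $L$ is projective, and if $L_{c'}=M_{c'}$, then $L=M$.
So $L_{c'}$ is a line, and there are three possibilities.
\begin{itemize}
\item If $L_c=M_c$, then $M/L$ is $I_{c'}$, $I_{b'}$ or $M(c',a')$.
The reflection at $c'$ takes the last module to $S_{a'}$, which is preinjective by the dual of Lemma \ref{Lem_preproj} (1).
\item If $L_c$ is the image of $M_a$, then $M/L=M(b,c,c')$.
The reflections at the sources $a,b,c',c$ take it to the injective module $S_a$.
The image of $M_b$ is treated in the same way.
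\item Otherwise, $L$ is $P_{c'}$, $M(c,c',a')$ or $M(c,c',b')$.
The reflections at the sinks $c,a',b',c'$ take the last two modules to $S_{b'}$ and $S_{a'}$, which are preprojective by Lemma \ref{Lem_preproj} (1).
\end{itemize}
Each possibility is a contradiction, so $M$ is elementary.
\end{proof}

\subsection{Finiteness}

\begin{Cor}\label{Cor_small}
Let $Q$ be an acyclic quiver.
If $Q$ has at most seven vertices, or if its exchange matrix has rank at most two, then $Q$ has only finitely many maximal green sequences.
\end{Cor}

\begin{proof}
Up to sign, the exchange matrix is the matrix of the form $\langle x,y\rangle-\langle y,x\rangle$.
So each of the two hypotheses passes to all perpendicular subcategories.
By Proposition \ref{Prop_small}, Lemma \ref{Lem_split} and invariance under reflections, no connected wild perpendicular subcategory is regularly split.
The assertion follows from Corollary \ref{Cor_criterion}.
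\end{proof}

\end{document}
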